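\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\BP}{BP}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Asc}{Asc}
\newcommand{\mfS}{\mathfrak{S}}

\begin{document}

\title[Split patterns in arbitrary type]{Split patterns and fiber bundle structures on Schubert varieties of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define split patterns in the root system of any Coxeter group and prove that avoiding them characterizes Billey--Postnikov decompositions. This decides when a projection $G/P\to G/Q$ of Kac--Moody flag varieties restricts to a fiber bundle on a Schubert variety. We then show that the subsets giving Billey--Postnikov decompositions of a fixed element are closed under union and intersection in every Coxeter group, which proves a conjecture of Gaetz and Gao. Finally, we show that one finite list of patterns detects complete parabolic bundle structures in all finite types, and we give an explicit list in types $B$ and $C$. These results extend theorems of Alland and Richmond for permutations and of Gaetz and Gao for finite Weyl groups.
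\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a semisimple group over an algebraically closed field, or a Kac--Moody group over $\mathbb{C}$, with Borel subgroup $B$, Weyl group $W$ and simple generators $S$. For $I\subseteq J\subseteq S$, the standard parabolic subgroups $P_I\subseteq P_J$ give a projection
$$\pi^I_J:G/P_I\twoheadrightarrow G/P_J.$$
Each minimal length coset representative $w\in W^I$ indexes a Schubert variety $X^I_w:=\overline{BwP_I}/P_I$. We ask when $\pi^I_J$ makes $X^I_w$ a fiber bundle over its image. By work of Richmond and Slofstra \cite{RS16}, this happens exactly when $w$ has a Billey--Postnikov (BP) decomposition with respect to $(I,J)$. That condition makes sense for any Coxeter system $(W,S)$ with $S$ finite (see Proposition \ref{P:RS}). Let $\BP^I(w)$ be the set of all $J\supseteq I$ for which it holds, and put $\BP(w):=\BP^\emptyset(w)$.

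Let $\Phi$ be the root system of $(W,S)$, let $\Phi_J$ be the subsystem spanned by the simple roots indexed by $J$, and let $C_J$ be the cone of nonnegative linear combinations of $\Phi^+\setminus\Phi_J$. A \textbf{$J$-split pattern} is a pair $(\beta,\tau)$ of positive roots such that
$$\beta\in\Phi_J\qquad\text{and}\qquad \tau-c\beta\in C_J\ \text{ for some } c>0.$$
We say that $w$ \textbf{contains} $(\beta,\tau)$ if $w\beta>0$ and $w\tau<0$, and \textbf{avoids} it otherwise.

\begin{theorem}\label{T:split}
Let $W$ be any Coxeter group, $I\subseteq J\subseteq S$ and $w\in W^I$. Then $J\in\BP^I(w)$ if and only if $w$ avoids every $J$-split pattern $(\beta,\tau)$ with $\beta\notin\Phi_I$. When $W$ is the Weyl group of $G$, this holds if and only if $\pi^I_J$ restricts to a Zariski-locally trivial fiber bundle on $X^I_w$.
\end{theorem}

For $W=\mfS_n$, $I=\emptyset$ and $J=S\setminus\{s_r\}$, this is the theorem of Alland and Richmond \cite[Theorem 1.1]{AR18} on the split patterns $3|12$ and $23|1$ (see Example \ref{Ex:A}). The closest earlier result is due to Gaetz and Gao \cite[Theorem 1.1]{GG25}. They treat finite Weyl groups, with $I=\emptyset$ and $J$ arbitrary, using configurations of roots called $J$-stars. Their criterion does not carry over to infinite groups (see Example \ref{Ex:star}). They also prove that $\BP(w)$ is closed under union and intersection in finite Weyl groups, with the help of a computer, and in Coxeter groups of rank at most three. They conjecture that this holds in all Coxeter groups \cite[Conjecture 1.3]{GG25}. We prove the conjecture, together with its analogue for partial flag varieties.

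\begin{theorem}\label{T:lattice}
Let $W$ be any Coxeter group, $I\subseteq S$ and $w\in W^I$. If $J,K\in\BP^I(w)$, then $J\cap K$ and $J\cup K$ belong to $\BP^I(w)$.
\end{theorem}

The proofs of both theorems are independent of type. BP decompositions originate in \cite{BP05}, and their applications are surveyed in \cite{OR24}.

\subsection{Complete parabolic bundle structures}

Call $w\in W$ \textbf{complete} if $\BP(w)$ contains a chain
$$\emptyset=J_0\subset J_1\subset\cdots\subset J_{|S|}=S\qquad\text{with } |J_i|=i.$$
When $W$ is the Weyl group of $G$, this says that each map $\pi^{J_{i-1}}_{J_i}$ is a fiber bundle on the image of $X^\emptyset_w$ (see \eqref{Eq:base}). In the language of \cite{AR18}, the variety $X_w^\emptyset$ then has a complete parabolic bundle structure. Theorem \ref{T:lattice} describes all such structures, and extends the BP posets of \cite{GG25} to every Coxeter group.

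\begin{cor}\label{C:poset}
For every element $w$ of a Coxeter group, $\BP(w)$ is the set of order ideals of a preorder on $S$. The element $w$ is complete if and only if this preorder is a partial order, and then the chains above correspond to its linear extensions.
\end{cor}

In type $A$, completeness is governed by ordinary permutation patterns.

\begin{theorem}\label{T:AR}\emph{(\cite[Theorem 1.4]{AR18})}
A permutation is complete if and only if it avoids $3412$, $52341$ and $635241$.
\end{theorem}

One might expect this to generalize by means of the root subsystem patterns of Billey and Postnikov \cite{BP05}. It does not, since a complete element of type $D_4$ can contain $3412$ in that sense (see Example \ref{Ex:D4}). We therefore use only subsystems whose simple roots have pairwise disjoint supports, and call the resulting patterns \textbf{separated} (see Definition \ref{D:pattern}). Ordinary permutation patterns are separated.

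\begin{theorem}\label{T:finite}
An element $w$ of a finite Coxeter group is complete if and only if all of its separated patterns of rank at most $8$ are complete. In particular, a single finite list of forbidden separated patterns characterizes completeness in all finite Weyl groups.
\end{theorem}

No bound on the rank works for all Coxeter groups (see Example \ref{Ex:unbounded}). In types $B$ and $C$ we give an explicit list, using signed patterns as in \cite{Bi98}. A bar denotes a minus sign.

\begin{theorem}\label{T:B}
A signed permutation $w$ is complete in type $B_n$ or $C_n$ if and only if the sequence of integers $w(1)\cdots w(n)$ avoids $3412$, $52341$ and $635241$, and $w$ avoids the signed patterns
\begin{gather}
12\bar3,\ \ 1\bar3\bar2,\ \ 2\bar3\bar1,\ \ 3\bar2\bar1,\ \ \bar3\bar2\bar1,\ \ \bar3\bar1\bar4\bar2,\ \ \bar413\bar2,\ \ \bar423\bar1,\label{Eq:list1}\\
\bar3\bar12\bar4,\ \ \bar4\bar12\bar3,\ \ \bar2\bar13\bar4,\ \ \bar4\bar13\bar2,\ \ 3\bar12\bar4,\ \ 4\bar12\bar3,\ \ 2\bar31\bar4,\label{Eq:list2}\\
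\bar3\bar21,\ \ 3\bar21,\ \ \bar34\bar12,\ \ \bar23\bar41,\label{Eq:list3}\\
\bar3412,\ \ \bar52341,\ \ 2\bar5341,\ \ \bar2\bar5341,\ \ \bar635241,\ \ 3\bar65241,\ \ \bar3\bar65241.\label{Eq:list4}
\end{gather}
\end{theorem}

We do not list the forbidden patterns in type $D$ or in the exceptional types, and we do not claim that the bound $8$ is optimal. The content of Theorem \ref{T:finite} lies in the classical families.

\section{Preliminaries}

We refer to \cite{BB05} for standard facts on Coxeter groups. Let $V$ be the geometric representation of $W$, with basis of simple roots $\{\alpha_s\mid s\in S\}$ and invariant form $(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$. Split patterns are unaffected by positive rescaling of roots, so in finite Weyl groups we may use the usual crystallographic roots instead. Let $\omega_s\in V^*$ be the coefficient of $\alpha_s$. The \textbf{support} of a root $\beta$ is $\{s\mid\omega_s(\beta)\neq0\}$. For $w\in W$, define
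$$S(w):=\{s\in S\mid s\leq w\}\qquad\text{and}\qquad \Inv(w):=\{\beta\in\Phi^+\mid w\beta<0\}.$$
We write $w=w^Jw_J$ for the parabolic decomposition, with $w^J\in W^J$ and $w_J\in W_J$. The following facts are used without comment.
\begin{itemize}
\item If $w^{-1}=t_1\cdots t_k$ is reduced, then $\Inv(w)$ consists of the roots $t_1\cdots t_{i-1}\alpha_{t_i}$. The union of their supports is $S(w)$.
\item If $s\notin S(w)$, then $\omega_s\circ w=\omega_s$.
\item The group $W_J$ permutes $\Phi^+\setminus\Phi_J$, and so preserves $C_J$.
\item We have $v\in W^J$ if and only if $v\Phi_J^+\subseteq\Phi^+$. Hence $w\beta$ and $w_J\beta$ have the same sign for all $\beta\in\Phi_J$.
\end{itemize}

For $I\subseteq J$ and $w\in W^I$, let
$$\Asc^I_J(w):=\{s\in J\mid w_J^{-1}\alpha_s\in\Phi^+\setminus\Phi_I\}.$$
These are the $s\in J$ with $sw_JW_I>w_JW_I$ in the Bruhat order on cosets. Part (1) of the next proposition may be read as the definition of $\BP^I(w)$.

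\begin{prop}\label{P:RS}\emph{(\cite[Proposition 4.2, Theorem 3.3, Lemma 4.3]{RS16})}
Let $I\subseteq H\subseteq J\subseteq S$ and $w\in W^I$.
\begin{enumerate}
\item $J\in\BP^I(w)$ if and only if $S(w^J)\cap\Asc^I_J(w)=\emptyset$.
\item If $W$ is the Weyl group of $G$, then $J\in\BP^I(w)$ if and only if $\pi^I_J:X^I_w\to X^J_{w^J}$ is a Zariski-locally trivial fiber bundle.
\item We have $J\in\BP^I(w)$ and $H\in\BP^I(w_J)$ if and only if $H\in\BP^I(w)$ and $J\in\BP^H(w^H)$.
\end{enumerate}
\end{prop}

Next we recall patterns in the sense of \cite{BB03,BP05}, and single out the separated ones.

\begin{definition}\label{D:pattern}
Let $K\subseteq S$ and $x\in W^K$. The element $p=(wx)_K$ of the Coxeter group $W_K$ is a \textbf{pattern} of $w$ of \textbf{rank} $|K|$. It is determined by the rule that $p\beta$ and $w(x\beta)$ have the same sign for all $\beta\in\Phi_K^+$. The pattern is \textbf{separated} if the roots $x\alpha_s$, $s\in K$, have pairwise disjoint supports.
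\end{definition}

In this setting the roots $x\alpha_s$, $s\in K$, are positive. So for any $J\subseteq S$ we have
\begin{equation}\label{Eq:face}
x\Phi_K\cap\Phi_J=x\Phi_{J'},\qquad\text{where } J':=\{s\in K\mid x\alpha_s\in\Phi_J\}.
\end{equation}

We end with our conventions for classical types. Let $[n]:=\{1,\ldots,n\}$. In $\mfS_n$ the positive roots are $e_b-e_a$ with $a<b$, and $s_r$ corresponds to $e_{r+1}-e_r$. A permutation $w$ contains $3|12$ at $r$ if $w(j)<w(k)<w(i)$ for some $i\leq r<j<k$. It contains $23|1$ at $r$ if $w(k)<w(i)<w(j)$ for some $i<j\leq r<k$.

For signed permutations, positions range over $\pm[n]$, with $w(-i)=-w(i)$ and $e_{-i}=-e_i$. Up to scaling, the positive roots are $e_b-e_a$ with $a<b$, where $a\neq-b$ in type $D$. Such a root is an inversion when $w(a)>w(b)$. The additional generator $s_0$ corresponds to $e_1$ in type $B$ and to $e_1+e_2$ in type $D$. Types $B$ and $C$ have the same Coxeter group, so we speak only of type $B$. In type $D$, changing the sign of the entry $\pm1$ does not change the inversion set. We therefore allow signed permutations of either parity to represent elements of type $D$.

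The \textbf{signed pattern} of $w$ on a set $P\subseteq[n]$ is the signed permutation whose entries have the same signs, and the same relative order of absolute values, as $(w(i))_{i\in P}$. It is a pattern as in Definition \ref{D:pattern}, with $x$ mapping $[|P|]$ increasingly onto $P$. It is always separated in type $B$, and it is separated in type $D$ if $1,2\in P$. In all classical types, an ordinary permutation pattern in the sequence $w(1)\cdots w(n)$ is a separated pattern of type $A$.

\section{Proof of main theorems}

We start with three lemmas on roots, valid in any Coxeter group.

\begin{lemma}\label{L:ascent}
Let $I\subseteq J$, $w\in W^I$ and $\beta\in\Phi_J^+\setminus\Phi_I$. If $w\beta>0$, then the support of $w_J\beta$ meets $\Asc^I_J(w)$.
\end{lemma}

\begin{proof}
Write $w_J\beta=\sum_{s\in J}c_s\alpha_s$ with $c_s\geq0$. The root $\beta=\sum c_sw_J^{-1}\alpha_s$ has a positive coordinate outside $I$. Hence so does $w_J^{-1}\alpha_s$ for some $s$ with $c_s>0$.
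\end{proof}

\begin{lemma}\label{L:telescope}
Let $v\in W^H$ and $s\notin S(v)$. Then $v^{-1}\alpha_s-\alpha_s\in C_H$. If moreover $v^{-1}\alpha_s\in\Phi_H$, then $s\in H$ and $s$ commutes with every element of $S(v)$.
\end{lemma}

\begin{proof}
Let $v^{-1}=t_1\cdots t_k$ be reduced. The roots $\gamma_i=t_1\cdots t_{i-1}\alpha_{t_i}$ lie in $\Inv(v)\subseteq\Phi^+\setminus\Phi_H$. Since $t_i\neq s$, we have $t_i\alpha_s=\alpha_s+c_i\alpha_{t_i}$ with $c_i\geq0$, and $c_i=0$ only if $t_i$ commutes with $s$. Telescoping gives
$$v^{-1}\alpha_s=\alpha_s+c_1\gamma_1+\cdots+c_k\gamma_k.$$
There is no cancellation in this sum, so it lies in $\Phi_H$ only if $s\in H$ and all $c_i$ vanish.
\end{proof}

\begin{lemma}\label{L:cone}
The cone $C_I$ is generated by the roots $g\alpha_s$ with $g\in W_I$ and $s\notin I$.
\end{lemma}

\begin{proof}
These roots generate a $W_I$-stable cone $C'\subseteq C_I$. We show that each $\gamma\in\Phi^+\setminus\Phi_I$ lies in $C'$ by induction on its depth \cite[Section 4.6]{BB05}. This is clear if $\gamma$ is simple. Otherwise there is $s\in S$ such that $\delta=s\gamma$ is a positive root of smaller depth, and $\gamma=\delta+c\alpha_s$ with $c=-2(\delta,\alpha_s)>0$.

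If $\delta\notin\Phi_I$, then $\delta\in C'$. So $\gamma\in C'$, by stability if $s\in I$ and by convexity if $s\notin I$. If $\delta\in\Phi_I$, then $s\notin I$ and the reflection $s_\delta$ lies in $W_I$. The root $s_\delta\gamma=c\alpha_s+(c^2-1)\delta$ is positive, so $c\geq1$. Therefore
$\gamma=c^{-1}s_\delta\alpha_s+(c-c^{-1})\alpha_s\in C'$.
\end{proof}

The idea of transporting roots by $w_J$ in the next proof comes from \cite{GG25}. Lemma \ref{L:telescope} takes the place of the type-by-type analysis used there.

\begin{proof}[Proof of Theorem \ref{T:split}]
Put $v=w^J$ and $u=w_J$. Suppose $w$ contains a $J$-split pattern $(\beta,\tau)$ with $\beta\notin\Phi_I$. Then $u\beta>0$, and by Lemma \ref{L:ascent} its support contains some $s\in\Asc^I_J(w)$. Since $u\tau\in c\,u\beta+C_J$, the root $u\tau$ is positive and has $s$ in its support. But $v(u\tau)=w\tau<0$, so $s\in S(v)$. Thus $J\notin\BP^I(w)$.

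Conversely, suppose $s\in S(v)\cap\Asc^I_J(w)$. Choose a reduced factorization $v=v''sv'$ with $s\notin S(v')$. Then $v'\in W^J$, and $\tau_0:=(v')^{-1}\alpha_s$ is an inversion of $v$. Lemma \ref{L:telescope} gives $\tau_0-\alpha_s\in C_J$. Put $\beta=u^{-1}\alpha_s$ and $\tau=u^{-1}\tau_0$. Then $\beta\in\Phi_J^+\setminus\Phi_I$ and $\tau-\beta\in C_J$, so $(\beta,\tau)$ is a $J$-split pattern. It is contained in $w$ because $w\beta=v\alpha_s>0$ and $w\tau=v\tau_0<0$.

The geometric statement now follows from Proposition \ref{P:RS}(2).
\end{proof}

\begin{cor}\label{C:hereditary}
Let $W$ be any Coxeter group.
\begin{enumerate}
\item If $J\in\BP^I(w)$ and $K\supseteq I$, then $J\cap K\in\BP^I(w_K)$.
\item Every separated pattern of a complete element is complete.
\end{enumerate}
\end{cor}

\begin{proof}
Let $x\in W^K$ and $p=(wx)_K$. By \eqref{Eq:face}, $x$ carries a $J'$-split pattern of $W_K$ contained in $p$ to a $J$-split pattern contained in $w$. Taking $x=e$ and applying Theorem \ref{T:split} proves (1). Taking $I=\emptyset$ shows that $J\in\BP(w)$ implies $J'\in\BP(p)$. If the pattern is separated, then adding one generator to $J$ adds at most one generator to $J'$. This proves (2).
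\end{proof}

Part (1) and Proposition \ref{P:RS}(3) show that, whenever $H\in\BP^I(w)$ and $H\subseteq J$,
\begin{equation}\label{Eq:base}
J\in\BP^I(w)\iff J\in\BP^H(w^H).
\end{equation}
The following proposition is the main step towards Theorem \ref{T:lattice}.

\begin{prop}\label{P:key}
Let $S=J\cup K$, $I=J\cap K$ and $w\in W^I$. If $J,K\in\BP^I(w)$, then
$$\Asc^I_S(w)\subseteq\Asc^I_J(w)\cup\Asc^I_K(w).$$
\end{prop}

\begin{proof}
Put $x=w_J$ and $y=w_K$. Both lie in $W^I$. Let
$$A=\Asc^I_J(w),\qquad A'=\Asc^I_K(w),\qquad M=S\setminus(A\cup A').$$
Let $p$ and $q$ be the minimal length elements of the cosets $W_{S\setminus A}\,x$ and $W_{S\setminus A'}\,y$. Then $S(p)\subseteq S(x)$ and $S(q)\subseteq S(y)$. Since $S(w^J)$ misses $A$ and $S(w^K)$ misses $A'$, we have
\begin{equation}\label{Eq:functionals}
\omega_r\circ w=\omega_r\circ x=\omega_r\circ p\quad(r\in A),\qquad
\omega_r\circ w=\omega_r\circ y=\omega_r\circ q\quad(r\in A').
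\end{equation}
We study the subsystem
$$\Psi:=w^{-1}\Phi_M=\{\beta\in\Phi\mid\omega_r(w\beta)=0\text{ for all }r\in A\cup A'\}.$$

\textbf{Step 1:} \emph{Every $k\in S(y)$ lies outside $A\cup S(p)$ and commutes with $S(p)$. Symmetrically, every element of $S(x)$ lies outside $A'\cup S(q)$ and commutes with $S(q)$.}

Fix $r\in A$ and let $\lambda$ be the functional in \eqref{Eq:functionals}. The set $\Inv(x)\subseteq\Phi_J\setminus\Phi_I$ is disjoint from $\Phi_K$, so $\lambda=\omega_r\circ x$ is nonnegative on $\Phi_K^+$. On the other hand, $\lambda=\omega_r\circ w$ is nonpositive on $\Inv(y)\subseteq\Inv(w)$. Hence $\lambda$ vanishes on $\Inv(y)$, and therefore on $\alpha_k$ for all $k\in S(y)$. As $r$ was arbitrary,
$$p\alpha_k\in\Phi_{S\setminus A}\qquad\text{for all }k\in S(y).$$
Apply Lemma \ref{L:telescope} to $p^{-1}\in W^{S\setminus A}$. It shows that each $k\in S(y)\setminus S(p)$ lies outside $A$ and commutes with $S(p)$. In particular, $Z:=S(y)\cap S(p)$ commutes with $S(y)\setminus Z$. If $Z$ were nonempty, then $y$ would have a right descent in $Z\subseteq K\cap J=I$, contrary to $y\in W^I$. So $Z=\emptyset$, as required.

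\textbf{Step 2:} \emph{The span of $\Psi$ has a basis in $\Psi\cap(\Phi_J\cup\Phi_K)$.}

By Step 1 we have $pq=qp$. If $r\in A$, then $r\notin S(q)$, and so $\omega_r\circ qp=\omega_r\circ p=\omega_r\circ w$. Likewise $\omega_r\circ pq=\omega_r\circ w$ for $r\in A'$. Hence $\Psi=(pq)^{-1}\Phi_M$, and it suffices to show that $(pq)^{-1}\alpha_t\in\Phi_J\cup\Phi_K$ for each $t\in M$.

By symmetry we may assume $t\in J$. If $t\in S(x)$, then $q$ fixes $\alpha_t$ by Step 1, and the root equals $p^{-1}\alpha_t\in\Phi_J$. If $t\notin S(x)$, then $x^{-1}\alpha_t$ is positive, and it lies in $\Phi_I$ because $t\notin A$. Lemma \ref{L:telescope}, applied to $x\in W^I$, shows that $t\in I$ and that $t$ commutes with $S(x)$. So $p$ fixes $\alpha_t$, and the root equals $q^{-1}\alpha_t\in\Phi_K$.

\textbf{Step 3:} \emph{Every positive root of $\Psi\setminus\Phi_I$ is an inversion of $w$.}

First let $\beta$ be such a root with $\beta\in\Phi_J$. By \eqref{Eq:functionals}, the support of $x\beta$ misses $A$, so $w\beta<0$ by Lemma \ref{L:ascent}. The same holds if $\beta\in\Phi_K$.

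For the general case, let $h$ be the minimal length element of $w^{-1}W_M$, so that $\Psi\cap\Phi^+=h\Phi_M^+$. For $H\subseteq S$, put $M_H=\{t\in M\mid h\alpha_t\in\Phi_H\}$. By \eqref{Eq:face} we have $\Psi\cap\Phi_H=h\Phi_{M_H}$, so Step 2 gives $M=M_J\cup M_K$. Also $M_I=M_J\cap M_K$. By Lemma \ref{L:cone} for the group $W_M$, every positive root of $\Psi\setminus\Phi_I$ is a nonnegative combination of roots $hg\alpha_t$ with $g\in W_{M_I}$ and $t\in M\setminus M_I$. Each of these is a positive root of $\Psi\setminus\Phi_I$ lying in $\Phi_J$ or in $\Phi_K$, so $w$ sends it to a negative root. This proves Step 3.

Finally, if $t\in M$, then $w^{-1}\alpha_t$ belongs to $\Psi$ and is not an inversion of $w$. By Step 3 it does not lie in $\Phi^+\setminus\Phi_I$. Hence $t\notin\Asc^I_S(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lattice}]
Corollary \ref{C:hereditary}(1) gives $J\cap K\in\BP^I(w_K)$. Since $K\in\BP^I(w)$, Proposition \ref{P:RS}(3) gives $J\cap K\in\BP^I(w)$.

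For the union, \eqref{Eq:base} lets us replace $I$ by $J\cap K$ and $w$ by $w^{J\cap K}$. Put $L=J\cup K$. By Corollary \ref{C:hereditary}(1) we have $J,K\in\BP^I(w_L)$. Proposition \ref{P:key}, applied to $w_L\in W_L$, now gives
$$\Asc^I_L(w)\subseteq\Asc^I_J(w)\cup\Asc^I_K(w).$$
The factorization $w^J=w^L(w_L)^J$ is reduced, so $S(w^L)\subseteq S(w^J)$. Similarly $S(w^L)\subseteq S(w^K)$. Thus $S(w^L)$ misses both sets on the right, and $L\in\BP^I(w)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:poset}]
Declare $s\preceq t$ if every member of $\BP(w)$ containing $t$ also contains $s$. Members of $\BP(w)$ are then order ideals. Conversely, $\emptyset,S\in\BP(w)$, each principal ideal is an intersection of members, and each ideal is a union of principal ideals. The remaining assertions hold for the ideals of any finite preorder.
\end{proof}

We now turn to Theorems \ref{T:finite} and \ref{T:B}. Call a generator $s$ \textbf{bad} for $w$ if $S\setminus\{s\}\notin\BP(w)$. Call $w$ \textbf{blocked} if $S\neq\emptyset$ and all generators are bad. A blocked element is not complete.

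\begin{lemma}\label{L:blocked}
If $w$ is not complete, then $w_K$ is blocked in $W_K$ for some $K$ with $W_K$ irreducible.
\end{lemma}

\begin{proof}
Choose $K$ minimal such that $w_K$ is not complete in $W_K$. For $s\in K$, the element $w_{K\setminus\{s\}}$ is complete. If $s$ were not bad for $w_K$, then $w_K$ would be complete by Proposition \ref{P:RS}(3). So $w_K$ is blocked. By Proposition \ref{P:RS}(1), its component in any irreducible factor of $W_K$ is blocked as well.
\end{proof}

In the next three lemmas, $w$ has type $B_n$ or $D_n$.

\begin{lemma}\label{L:bad}
Let $0\leq r<n$, with $r\geq2$ in type $D$. Then $s_r$ is bad if and only if one of the following holds, where $a\neq-b$ and $j\neq k$ in type $D$.
\begin{enumerate}[\upshape(a)]
\item $w(j)<w(k)<w(h)$ for some $h\leq r<j<k$.
\item $w(j)<w(a)<w(b)$ for some $-r\leq a<b\leq r<j$.
\item $w(a)<w(b)$ and $w(j)+w(k)<0$ for some $-r\leq a<b\leq r<j\leq k$.
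\end{enumerate}
In type $D$, the generator $s_0$ is bad if and only if
\begin{enumerate}[\upshape(a),start=4]
\item $w(j)<w(k)<-w(i)$ for some distinct $i,j,k\in[n]$ with $j<k$,
\end{enumerate}
and $s_1$ is bad if and only if \emph{(d)} holds after changing the sign of $w(1)$.
\end{lemma}

\begin{proof}
We apply Theorem \ref{T:split} with $J=S\setminus\{s_r\}$. The roots of $\Phi^+\setminus\Phi_J$ are those of the form $e_k-e_h$ with $h\leq r<k$, and in both types
$$C_J=\Big\{\xi\in\mathbb{R}^n\ \Big|\ \xi_j\geq0\text{ for }j>r,\quad \sum_{i=1}^r|\xi_i|\leq\sum_{j>r}\xi_j\Big\}.$$
This cone meets the span of $\Phi_J$ only in $0$, so a split pattern $(\beta,\tau)$ contained in $w$ has $\tau\notin\Phi_J$. Fix such a $\tau$.

If $\beta=e_k-e_j$ with $r<j<k$, then $(\beta,\tau)$ is a split pattern exactly when the $k$-th coordinate of $\tau$ is positive. This gives (a). (In type $D$ the choice $h=-k$ does not come from a root, but it can be replaced by $h=-j$.) Otherwise $\beta=e_b-e_a=e_{-a}-e_{-b}$ with $-r\leq a<b\leq r$. Then $(\beta,\tau)$ is a split pattern exactly when $\tau$ is $e_j-e_a$, $e_j-e_{-b}$ or $e_j+e_k$ with $j,k>r$. This gives (b) and (c).

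For $s_0$ in type $D$, the cone $C_J$ is generated by the roots $e_i+e_k$. Its elements have nonnegative coordinates, none of which exceeds half their sum. So $(e_k-e_j,\tau)$ is a split pattern with $\tau\notin\Phi_J$ exactly when $\tau=e_i+e_k$ with $i\neq j,k$. This gives (d). The diagram automorphism $e_1\mapsto-e_1$ exchanges $s_0$ and $s_1$, which gives the last claim.
\end{proof}

In type $D$, by the choice of representative and the diagram automorphism, we may assume that $w$ is \textbf{normalized}, meaning that $z:=w^{-1}(1)>0$ and $w(1)>0$. If $w(1),\ldots,w(n)$ are all positive, then $s_0$ is not bad. So assume that one of them is negative, and fix the following notation.
\begin{itemize}
\item $m$ is the last position in $[n]$ with $w(m)<0$.
\item $w(\nu)=-N$ is the least of $w(1),\ldots,w(n)$.
\item $d\leq m$ is maximal such that every positive root in the span of $e_1,\ldots,e_d$ is an inversion. This condition reads $0>w(1)>\cdots>w(d)$ in type $B$, where $d\geq0$. It reads $-w(1)>w(2)>\cdots>w(d)$ in type $D$, where $d\geq1$.
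\item $w^+\in\mfS_n$ is the subsequence of positive values in $w(-n)\cdots w(n)$.
\end{itemize}
A \textbf{low ascent} with \textbf{witness} $i\in[n]$ is a pair $j<k$ in $[n]$ with $w(j)<w(k)<-w(i)$, subject to one further condition. In type $D$ with $d=1$, we require $i\notin\{j,k\}$. In all other cases, we require $j>d$.

\begin{lemma}\label{L:low}
With the notation above, the following hold.
\begin{enumerate}
\item For $r\geq m$, the generator $s_r$ is bad if and only if $w^+$ contains $3|12$ or $23|1$ at $r$.
\item If $d<m$, then $s_0,\ldots,s_{m-1}$ are all bad if and only if $w$ has a low ascent.
\end{enumerate}
\end{lemma}

\begin{proof}
We refer to the conditions of Lemma \ref{L:bad}. If $r\geq m$, then (c) cannot hold, while (a) and (b) involve only positive values. All positive values have position at least $-m$, and exactly $r$ of them have position at most $r$. This proves (1).

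For (2), we first show that $s_r$ is bad whenever $d<r<m$. There is a positive root $e_b-e_a$ with $-r\leq a<b\leq r$ and $w(a)<w(b)$. In type $B$, condition (c) holds with $j=k=m$. In type $D$ we have $w(m)\leq-2$, so if $z>r$, then (c) holds with $\{j,k\}=\{m,z\}$. If $z\leq r$, we can arrange that $w(a)\geq-1$. Indeed, if $w(a)<-1$, replace $(a,b)$ by $(-b,-a)$ when $w(b)\leq1$, and otherwise by $(z,b)$ or $(-z,-a)$ according as $z<b$ or $z>b$. Then (b) holds with $j=m$.

Next let $r\leq d$, with $r\geq2$ in type $D$. Then (b) and (c) cannot hold, and $\max_{h\leq r}w(h)=N$. So $s_r$ is bad if and only if $w(j)<w(k)<N$ for some $r<j<k$. This settles type $B$.

In type $D$, condition (d) survives the negation of $w(1)>0$. So $s_0$ and $s_1$ are both bad if and only if (d) holds. This settles the case $d=1$. For $d\geq2$, it remains to check that a low ascent $(j,k)$ implies (d). If $j\neq\nu$, take $i=\nu$. If $j=\nu$ and $w(k)<-w(2)$, take $i=2$. Otherwise use $w(2)<w(k)<-w(\nu)$.
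\end{proof}

\begin{lemma}\label{L:tail}
Suppose that $w$ is blocked, $m<n$, and $w^+$ avoids $23|1$ at $m$. Then either $w(1)\cdots w(n)$ contains $3412$, $52341$ or $635241$, or $w$ has a signed pattern from \eqref{Eq:list4} on some set $P$. In the second case, in type $D$, we can choose $P$ so that the signed pattern on $P\cup\{1,2\}$ is blocked.
\end{lemma}

\begin{proof}
Delete from $w^+$ all entries less than $\min_{j>m}w(j)$, and call the resulting sequence $\sigma$. The survivors among the first $m$ entries decrease, because $w^+$ avoids $23|1$ at $m$. By Lemma \ref{L:low}(1), $w^+$ contains $3|12$ or $23|1$ at each $r\geq m$, and these occurrences use no deleted entry. The occurrence at $m$ is $3|12$. Its first entry may be taken to be the first entry of $\sigma$, and then it is also an occurrence at every earlier position of $\sigma$. So $\sigma$ is blocked in type $A$. By Theorem \ref{T:AR}, it contains $3412$, $52341$ or $635241$.

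Regard this occurrence as a subsequence of $w(-n)\cdots w(n)$, with first position $h$ and last position $l$. If $h>0$, we are in the first case. Suppose $h<0$, and let $P$ be the set of absolute values of its positions. The entries with positions in $[-m,m]$ form a decreasing prefix, and all other positions exceed $m$. This prefix has length one for $3412$ and length at most two for the other patterns. The possibilities are exactly those in \eqref{Eq:list4}.

The occurrence has two ascents between consecutive entries, at positions $(a,b)$ and $(j,k)$ with $m<b\leq j$. In all three patterns,
\begin{equation}\label{Eq:two}
w(j)<w(k)<w(h)\qquad\text{and}\qquad w(l)<w(a)<w(b).
\end{equation}
By (a) and (d) of Lemma \ref{L:bad}, the first inequalities make $s_r$ bad for $r<j$. By (b), the second ones make $s_r$ bad for $b\leq r<l$. The same reasoning applies to the signed pattern on $P\cup\{1,2\}$, in which $l$ is the last position. So that pattern is blocked.
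\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
We first check that the listed signed patterns are blocked. Those in \eqref{Eq:list1} and \eqref{Eq:list2} have $d<m=n$ and a low ascent. Those in \eqref{Eq:list3} have $d<m=n-1$, the low ascent $(n-1,n)$, and an occurrence of $23|1$ at $m$ in $w^+$. Lemma \ref{L:low} applies to all of these. The patterns in \eqref{Eq:list4} are blocked by \eqref{Eq:two} and Lemma \ref{L:bad}. By Corollary \ref{C:hereditary}(2) and Theorem \ref{T:AR}, a complete element therefore avoids all patterns in the statement.

Conversely, suppose $w$ avoids these patterns and is not complete. Take $K$ as in Lemma \ref{L:blocked}. Theorem \ref{T:AR} forces $s_0\in K$, so $w_K$ is the signed pattern on an initial set of positions. We may thus assume that $w$ is blocked. By Lemma \ref{L:tail}, there are two cases.

\textbf{Case 1:} Suppose $m=n$. Then $d<n$, as the longest element is not blocked. So $w$ has a low ascent. We claim that
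\begin{equation}\label{Eq:negative}
\text{there are no } d<j<k \text{ with } w(j)<w(k)<0.
\end{equation}
Suppose there were. A positive entry before position $j$ would give $1\bar3\bar2$, $2\bar3\bar1$ or $3\bar2\bar1$. So $w(1),\ldots,w(j)$ are negative, and $w(d)<w(d+1)$ with $d\geq1$. If $j=d+1$, we get $\bar3\bar2\bar1$. Otherwise the entries at $d,d+1,j,k$ either contain an increasing triple or have relative order $2413$ or $3412$. This gives $\bar3\bar2\bar1$, $\bar3\bar1\bar4\bar2$ or an ordinary $3412$, and proves \eqref{Eq:negative}.

Choose a low ascent $(j,k)$ with $j$ minimal. By \eqref{Eq:negative} we have $0<w(k)<N$, and either $\nu=n$ or $\nu\leq d$. If $w(j)>0$, then we get $12\bar3$ at $j,k,n$ when $w(k)<-w(n)$, and $\bar413\bar2$ or $\bar423\bar1$ at $\nu,j,k,n$ otherwise. So $w(j)<0$, and $w(n)<w(j)$ by \eqref{Eq:negative}.

Suppose $w(i)<w(j)$ for some $1\leq i<j$. This holds with $i=\nu$ if $\nu\neq n$, and in that case we make this choice. If $w(k)<|w(j)|$, we get $\bar3\bar21$ at $i,j,k$. Otherwise, among the absolute values at $i,j,k,n$, the one at $j$ is least and the one at $k$ is not greatest. This gives $\bar3\bar12\bar4$, $\bar4\bar12\bar3$, $\bar2\bar13\bar4$ or $\bar4\bar13\bar2$.

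So no such $i$ exists. Then $\nu=n$ and $j>d+1$. Put $i=d+1$. The minimality of $j$ gives $w(i)>w(k)$. If $|w(j)|<w(k)$, we get $3\bar12\bar4$ or $4\bar12\bar3$ at $i,j,k,n$. If $w(k)<|w(j)|<w(i)$, we get $3\bar21$. If $|w(j)|>w(i)$, we get $2\bar31\bar4$. Each of these is a contradiction.

\textbf{Case 2:} Suppose $m<n$ and $w^+$ contains $23|1$ at $m$. Then $0<w(l)<w(a)<w(b)$ for some $-m\leq a<b<m<l$. If $b<0$, we get $\bar3\bar21$ at $-b,-a,l$. If $0<b<-a$, we get $3\bar21$ at $b,-a,l$. So $|a|<b$. To avoid $3\bar21$ at $b,m,l$, we need $|w(m)|<w(l)$ or $|w(m)|>w(b)$. The signed pattern at $|a|,b,m,l$ is then $\bar34\bar12$, $\bar23\bar41$, $34\bar12$ or $23\bar41$. The first two are listed, and the last two have relative order $3412$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:finite}]
One direction is Corollary \ref{C:hereditary}(2). For the other, we must find an incomplete separated pattern of rank at most $8$ in any incomplete $w$. Separated patterns of $w_K$ are separated patterns of $w$. So by Lemma \ref{L:blocked}, we may assume that $W$ is irreducible and $w$ is blocked. If $W$ has rank at most $8$, take $w$ itself. In types $A$ and $B$, use Theorems \ref{T:AR} and \ref{T:B}.

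It remains to treat a normalized $w$ of type $D_n$. It suffices to find one of the three ordinary patterns in $w(1)\cdots w(n)$, or a set $P\supseteq\{1,2\}$ of at most eight positions whose signed pattern $q$ is blocked. Each set $P$ below contains $1$, $2$ and $z$. Hence $q$ is normalized, and $q$ has $d=1$ exactly when $w$ does. By Lemma \ref{L:tail}, there are again two cases.

\textbf{Case 1:} Suppose $m=n$. As before, $d<n$ and $w$ has a low ascent $(j,k)$, with witness $i$ say. If $d=1$, let $P=\{1,2,z,i,j,k,n\}$. If $d\geq2$, let
$$P=\{1,2,z,d,d+1,j,k,n\},$$
where we choose $(j,k)=(\nu,n)$ if $d<\nu<n$. For the other values of $\nu$ we have $\nu\in\{d,n\}$, so this set always contains the witness $\nu$. In both situations $q$ ends in a negative entry and has a low ascent. It is blocked by Lemma \ref{L:low}(2).

\textbf{Case 2:} Suppose $m<n$ and $w^+$ contains $23|1$ at $m$. Let $w(l)$ be the least entry after position $m$. Then $w(l)<w(a)<w(b)$ for some $-m\leq a<b<m$. Such a pair forces $d<m$, since the first $m$ entries of $w^+$ decrease when $d=m$. So $w$ has a low ascent. If $w(l)>N$, then this ascent, its witness and $z$ all lie in $[m]$. The signed pattern on $[m]$ is then blocked, and Case 1 applies to it. So assume $w(l)<N$.

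If $(m,l)$ is a low ascent with witness $i$, let
$$P=\{1,2,z,|a|,|b|,i,m,l\}.$$
Here $l$ is the only position after $m$. The pattern $q$ retains the occurrence of $23|1$, so it too has $d<m$, and it retains the low ascent. It is blocked by Lemma \ref{L:low}.

Otherwise $d=1$, and $-w(i)<w(l)$ for all $i\in[n]\setminus\{m\}$. It follows that $w(m)=-N$, that $b>0$, and that $a>0$ or $a=-m$. If $a>0$, the positions $a,b,m,l$ give an ordinary $3412$. If $a=-m$, take any low ascent $(j,k)$. We have $k\neq m$ because $w(m)$ is the least entry, and $j\neq m$ because $(m,l)$ is not a low ascent. So $m$ is a witness for $(j,k)$. Let
$$P=\{1,2,z,b,j,k,m,l\}.$$
Then $q$ has a low ascent. Every retained entry after position $m$ is less than $N$. So $N$, $w(b)$ and the last retained entry form $23|1$ in $q^+$ at each position covered by Lemma \ref{L:low}(1). Hence $q$ is blocked.
\end{proof}

\section{Examples}

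The first example recovers the type $A$ criterion. The other three show that natural variants of our theorems are false.

\begin{example}\label{Ex:A}
Let $W=\mfS_n$ and $J=S\setminus\{s_r\}$. The cone $C_J$ consists of the vectors with coordinate sum zero whose first $r$ coordinates are nonpositive and whose other coordinates are nonnegative. So the $J$-split patterns with $\beta\neq\tau$ are
$$(e_k-e_j,\ e_k-e_i)\ \text{ for } i\leq r<j<k,\qquad (e_j-e_i,\ e_k-e_i)\ \text{ for } i<j\leq r<k.$$
Containing a pair of the first kind means containing $3|12$ at $r$. The second kind corresponds to $23|1$.
\end{example}

\begin{example}\label{Ex:star}
A $J$-star in the sense of \cite{GG25} consists of $\beta\in\Phi_J^+$, roots $\gamma_i\in\Phi^+\setminus\Phi_J$ and positive integers $c_i$, such that $\beta$ plus any subsum of $\sum c_i\gamma_i$ lies in $\Phi^+$. It is contained in $w$ if $\beta\notin\Inv(w)$ and $\beta+\sum c_i\gamma_i\in\Inv(w)$.

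Let $S=\{s,a,b\}$ with all Coxeter labels $\infty$, and take $J=\{s\}$ and $w=sab$. Then
$$\Inv(w)=\{\alpha_b,\ \alpha_a+2\alpha_b,\ \tau\},\qquad\text{where }\tau=\alpha_s+2\alpha_a+6\alpha_b.$$
So $w$ contains the split pattern $(\alpha_s,\tau)$, and $J\notin\BP(w)$. A $J$-star contained in $w$ would have $\beta=\alpha_s$ and $\sum c_i\gamma_i=2\alpha_a+6\alpha_b$. Since $\alpha_s+c_i\gamma_i$ has norm one, $c_i$ is twice the height of $\gamma_i$. Heights in $\Phi_{\{a,b\}}$ are odd, so each $c_i\gamma_i$ is $2\alpha_a$ or $2\alpha_b$. Then $\alpha_s+4\alpha_b$ would be a root, which it is not. Thus $w$ avoids all $J$-stars.
\end{example}

\begin{example}\label{Ex:D4}
Let $w=1\bar42\bar3$ in type $D_4$. Its right descents are $s_0$, $s_1$ and $s_3$. For every subset $J$ of these, $w_J$ is the longest element of $W_J$, so $J\in\BP(w)$. Hence $w$ is complete. However, the values at positions $-4,-2,1,3$ are $3,4,1,2$. So $3412$ is a pattern of $w$, on the subsystem with simple roots $e_4-e_2$, $e_1+e_2$ and $e_3-e_1$. It is not separated, because the first and last of these roots both have $s_2$ in their support. Therefore completeness cannot be characterized by avoidance of unrestricted root subsystem patterns.
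\end{example}

\begin{example}\label{Ex:unbounded}
Let the Coxeter diagram be a simply laced star with center $t_0$ and leaves $t_1,\ldots,t_k$, where $k\geq2$. Let $w=t_0t_1\cdots t_kt_0$. For $k=2$ this is $3412$. The generator $t_0$ is bad, since $w\in W^{S\setminus\{t_0\}}$ has full support. For $J=S\setminus\{t_i\}$ with $i\geq1$, we have $w^J=t_0t_i$ and $t_0\in\Asc^\emptyset_J(w)$. So $w$ is blocked.

Writing $\alpha_i$ for $\alpha_{t_i}$, the inversions of $w$ are
$$\alpha_0,\qquad \alpha_0+\alpha_i\quad(1\leq i\leq k),\qquad (k-1)\alpha_0+\alpha_1+\cdots+\alpha_k.$$
They span $V$, and their unique linear relation involves all of them. So every pattern of $w$ of rank at most $k$ has linearly independent inversions, and is therefore a product of distinct generators. Such a product is complete by Proposition \ref{P:RS}(1): add its letters to $J$ from right to left, and then the remaining generators. Since $k$ is arbitrary, no rank bound as in Theorem \ref{T:finite} holds for all Coxeter groups.
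\end{example}

\end{document}
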